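\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vrv}{vrv}
\DeclareMathOperator{\tbk}{tbk}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\LL}{\mathbb{L}}
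\newcommand{\EE}{\mathbb{E}_b}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Mil}{\mathscr{S}}
\newcommand{\gmv}{\mathbf{K}^{\hat\mu}\Var_{\C}}
\newcommand{\dpar}[1]{(\!(#1)\!)}

\begin{document}

\title[Thom-Sebastiani formula in mixed variables]{A short proof of the motivic Thom-Sebastiani formula in mixed variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fichou and Yin have computed the motivic Milnor fiber of $g^N+f^{m_2}+\dots+f^{m_\ell}$, where $f$, $g$ are functions on the same variety and $m_2\ll N\ll m_3\ll\dots\ll m_\ell$. We give a short proof of their formula, without resolution of singularities. The Hrushovski-Kazhdan decomposition theorem is applied to a single fiber of $(f,g)$, over a valued field of rank two. The formula then expresses the fact that three edges in the tropical plane carry no volume. The proof also shows that the terms attached to $m_3,\dots,m_\ell$ cancel in pairs, and that these exponents need not be large.
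\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The integration theory of Hrushovski and Kazhdan \cite{HK} turns the motivic Milnor fiber into the volume of a definable set, so that identities between Milnor fibers can be proved by cutting and pasting. The Thom-Sebastiani formula of Fichou and Yin \cite[Theorem~5.37]{FY} is such an identity. Our purpose is to derive it directly from the two theorems of \cite{HK} on which the definition of the volume rests.

Let $X$ be a complex variety and $z$ a closed point of $X$. We embed an affine neighborhood of $z$ in an affine space, with $z$ at the origin. Let $\MM$ be the maximal ideal of an algebraically closed valued field extending $\C\dpar t$, and $X(\MM)$ the set of points of $X$ with coordinates in $\MM$. If $\phi$ is a regular function vanishing at $z$ and $Z\subseteq X$ is a closed subvariety through $z$, the motivic Milnor fiber of $\phi$ on $Z$ is
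\begin{equation}\label{milnor}
\Mil_\phi([Z])=\Vol\{x\in Z(\MM)\mid \rv(\phi(x))=\rv(t)\}\in\gmv .
\end{equation}
Here $\rv$ is the leading term map and $\gmv$ is the Grothendieck ring of complex varieties with a good action of $\hat\mu=\lim_n\mu_n$, with the usual relation trivializing linear actions. We write $\Mil_\phi$ when $Z=X$. For $X$ smooth, this becomes the Denef-Loeser motivic Milnor fiber once the class of the affine line is inverted; see \cite{HL,NP}. The zero locus of $\phi$ is denoted by $Z_\phi$.

Now let $f$, $g$ be regular functions on $X$ that vanish at $z$. Given positive integers $N$ and $m_2<\dots<m_\ell$, put
\[
h_i(x,y)=y^N+x^{m_2}+\dots+x^{m_i}\quad(2\le i\le\ell),\qquad h=h_\ell .
\]
The formula in question is
\begin{equation}\label{TS}
\Mil_{h(f,g)}=\Mil_{g^N}([Z_f])+\Mil_{f^{m_2}}+\sum_{2<i\le\ell}\Mil_{f^{m_i}}([Z_{h_{i-1}(f,g)}])-\sum_{2\le i\le\ell}\Psi(\Mil^\sharp_{g_i^N\oplus f_i}).
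\end{equation}
In the last sum, $\Mil^\sharp_{g_i^N\oplus f_i}$ is the volume of the map $(g^N,f)$, taken fiber by fiber over the points of valuation $(m_2/m_i,1/m_i)$, and $\Psi$ is a convolution operator. Both are recalled in \S~\ref{sec:conv}.

Fichou and Yin prove (\ref{TS}) for $X$ smooth and $m_2\ll N\ll m_3\ll\dots\ll m_\ell$. We prove it for any $X$ under the one condition $N>cm_2$, where $c$ depends only on $(X,z,f,g)$. We show moreover that, for each $i>2$, the $i$th terms of the two sums are equal. This is Theorem~\ref{main}. The other results of \cite{FY}, on real zeta functions and Euler characteristics, are not discussed here.

For functions in separate variables, the motivic Thom-Sebastiani theorem is due to Denef and Loeser \cite{DL} and Looijenga \cite{Loo}, and L\^e \cite{Le} reproved it with Hrushovski-Kazhdan integration. The first formula in mixed variables is that of Guibert, Loeser, and Merle \cite{GLM} for $f+g^N$. It relies on log-resolutions, and its convolution term is expressed through iterated vanishing cycles; the two convolution terms are compared in \cite[\S~5.5]{FY}. The proof of (\ref{TS}) in \cite{FY} avoids resolutions. It builds an integration theory for sets with angular components, constructs convolution operators at each level of that theory, and shows that they commute with the integrals. It then evaluates five types of pieces of the Milnor fiber by means of twistoid decompositions and an induction on the number of exponents.

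We replace all this with one observation. A pair $(a,b)$ with $\val(a)$ infinitely larger than $\val(b)>0$ has a unique type over $\C$. So a decomposition of the single fiber of $(f,g)$ over such a pair spreads out to a whole cone $\val(a)>c\val(b)>0$. Since $\C(a,b)$ has residue field $\C$, this decomposition depends on $(a,b)$ only through monomials (Lemma~\ref{normal}). Volumes over binomial curves are then found by a monomial change of coordinates (Lemma~\ref{edge}). Outside the cone nothing has to be computed, because there $h(f,g)$ and $f^{m_2}$ have the same leading term unless $f=0$.

Several ingredients are taken from the works just cited. Cutting along the tropical curve of $h$ is the idea of \cite{FY}, with a precursor in \cite{Le}. That the classes of the fibers over a narrow cone depend only on leading terms is observed in \cite[Remark~5.25]{FY}, and Lemma~\ref{normal} is a more explicit form of this. Discarding intervals of bounded Euler characteristic zero is the method of \cite[Lemma~5.33]{FY} and of Nicaise and Payne \cite{NP}, who also use torus actions to obtain constancy along such intervals. Passing from a generic point to a definable set by compactness is standard in \cite{HK}. None of the earlier Thom-Sebastiani formulas, no lemma of \cite{FY}, and no motivic Fubini theorem is used below.

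\subsubsection*{Parameters}
We work in a sufficiently saturated algebraically closed valued field extending $\C\dpar t$, with $\val(t)=1$. Definable means definable over $\C\dpar t$, unless another field is named. The field of rank two occurs only in the proof of Lemma~\ref{normal}.

\section{The Hrushovski-Kazhdan volume}\label{sec:HK}

This section fixes notation and states the two results that we import. Apart from them, the proof uses only compactness and quantifier elimination for algebraically closed valued fields.

\begin{nota}\label{nota}
The valued field is denoted by $\VF$, its value group by $\Gamma$, and its group of leading terms $\VF^\times/(1+\MM)$ by $\RV$. The maps $\rv:\VF^\times\to\RV$, $\vrv:\RV\to\Gamma$, and $\val=\vrv\circ\rv$ are applied to tuples coordinatewise. The kernel of $\vrv$ is the multiplicative group $\Gm$ of the residue field. For $\Delta\subseteq\Gamma^l$ we write $\Delta^\sharp=\vrv^{-1}(\Delta)$. For $\lambda\in\RV$ and $p\in\Z^d$ we write $\lambda^p=(\lambda^{p_1},\dots,\lambda^{p_d})$. We put $\tau=\rv(t)$ and fix a compatible system of roots of $\tau$, so that $\tau^\gamma$ makes sense for $\gamma\in\Q^d$.

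The group $\RV$ is divisible, and $\rv$ maps the $N$th roots of any $a\in\VF^\times$ bijectively onto the $N$th roots of $\rv(a)$. If $r\ne r'$ in $\RV$, then $\rv(a-a')$ is the same for all $a$, $a'$ with leading terms $r$, $r'$. We denote it by $r-r'$; its valuation is $\min(\vrv(r),\vrv(r'))$.

For $W\subseteq\RV^d$ and a finite-to-one map $\rho:W\to\RV^k$, let
\[
\LL(W,\rho)=\{(v,w)\in(\VF^\times)^k\times W\mid\rv(v)=\rho(w)\}.
\]
\end{nota}

\begin{thm}[{\cite[Theorem~1.1]{HK}}]\label{HK1}
Let $F$ be a nontrivially valued subfield of $\VF$. Every $F$-definable subset of $\VF^n$ is in $F$-definable bijection with a finite disjoint union of sets
\[
\LL(U,\rho)\times\val^{-1}(\Delta),
\]
where $U\subseteq\RV^d$ and $\rho$ are $F$-definable, $\vrv$ takes finitely many values on $U$ and on $\rho(U)$, and $\Delta\subseteq\Gamma^l$ is given by a boolean combination of rational linear inequalities with constants in $\val(F^\times)$.
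\end{thm}

After replacing $U$ with the graph of $\rho$ and partitioning it, we may assume that $\rho$ is a coordinate projection and that $\vrv(U)$ is a single point. This point has coordinates in $\Q\otimes\val(F^\times)$.

A definable subset of $\Gamma^l$ is identified with its set of rational points, which is a boolean combination of rational polyhedra. The \emph{bounded Euler characteristic} $\chi_b$ is the additive function on such sets that takes the value $1$ on every nonempty closed convex polyhedron \cite[\S~2.2]{NP}. It vanishes on bounded half-open intervals and on open half-lines. For definable $\Delta\subseteq\Gamma\times\Gamma^l$, the function $\gamma\mapsto\chi_b(\Delta_\gamma)$ is constant on the parts of a finite partition of $\Q$ into points and intervals $J$, and
\begin{equation}\label{fubini}
\chi_b(\Delta)=\sum_J\chi_b(J)\,\chi_b(\Delta_{\gamma_J}),\qquad\gamma_J\in J.
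\end{equation}
Indeed, both assertions are clear for closed convex polyhedra and extend by linearity.

If $U\subseteq\RV^d$ is definable and $\vrv(U)=\{\gamma\}$, its \emph{twistback} $\tbk(U)=\tau^{-\gamma}U$ is a constructible subset of $\Gm^d$, defined over $\C$. It is stable under the $\hat\mu$-action of weight $\gamma$, in which $\zeta\in\mu_n$ multiplies by $\zeta^{n\gamma}$ for $n$ sufficiently divisible. So it has a class in $\gmv$.

\begin{thm}[{\cite[Theorems~8.8, 10.5]{HK}; see also \cite[\S\S~2.3--2.5, 4.3]{HL}}]\label{HK2}
There is a function $\Vol$ on the definable subsets of the spaces $\VF^n\times\RV^d$ that project finite-to-one to $\VF^n$, and a function $\EE$ on the definable subsets of the spaces $\RV^d$, with the following properties. Both take values in $\gmv$, are additive, and are invariant under definable bijections. Moreover,
\[
\Vol(\LL(W,\rho))=\EE(W),\qquad \EE(U\times\Delta^\sharp)=\chi_b(\Delta)[\Gm]^l[\tbk(U)]
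\]
for all definable $(W,\rho)$, all definable $\Delta\subseteq\Gamma^l$, and all definable $U$ with $\vrv(U)$ a point.
\end{thm}

In the references, $\EE$ is called $\mathcal E'$ and is evaluated on pairs $(W,\rho)$. It does not depend on $\rho$: for fixed $k$ the isomorphisms of pairs are arbitrary definable bijections, and appending the constant coordinate $1$ to $\rho$ does not change the value.

\section{Motivic Milnor fiber of a pair of functions}\label{sec:pair}

Fix $X$, $z$, $f$, $g$ as in the introduction. The exponents play no role in this section. For $S\subseteq\MM^2$ let
\[
\XX_S=\{x\in X(\MM)\mid(f(x),g(x))\in S\},
\]
and write $\XX_{a,b}$ if $S=\{(a,b)\}$. For a positive integer $c$ let
\[
\Sigma_c=\{(\alpha,\beta)\in\Gamma^2\mid 0<c\beta<\alpha\},\qquad\Omega_c=\val^{-1}(\Sigma_c)\subseteq(\MM\smallsetminus0)^2 .
\]

\subsection{The fiber over a point of rank two}

\begin{defn}
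Let $n\ge1$ and $p,q\in\Z^d$. Let $Y\subseteq\Gm^d$ be a nonempty constructible set over $\C$, stable under multiplication by $\zeta^p$ and $\zeta^q$ for $\zeta\in\mu_n$. The associated \emph{monomial family} consists of the sets
\[
U(r,s)=\xi^p\eta^qY\subseteq\RV^d,\qquad (r,s)\in\RV^2,\quad \xi^n=r,\quad\eta^n=s .
\]
They do not depend on the choice of the roots $\xi$, $\eta$, and the family is $\C$-definable.
\end{defn}

\begin{lem}\label{normal}
For some $c$ there is a $\C$-definable family of bijections
\begin{equation}\label{family}
\XX_{a,b}\longrightarrow\bigsqcup_j\LL\bigl(U_j(\rv(a,b)),\rho_j\bigr)\times\val^{-1}\bigl(\Delta_j(\val(a,b))\bigr),\qquad(a,b)\in\Omega_c,
\end{equation}
where $j$ runs over a finite set and
\begin{itemize}
\item $U_j$ is a monomial family and $\rho_j$ is a coordinate projection, finite-to-one on each $U_j(r,s)$;
\item $\Delta_j(\alpha,\beta)\subseteq\Gamma^{l_j}$ is a definable family, and $\chi_j=\chi_b(\Delta_j(\alpha,\beta))$ is the same for all rational $(\alpha,\beta)\in\Sigma_c$.
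\end{itemize}
\end{lem}

\begin{proof}
Call $(a,b)$ \emph{generic} if it lies in every $\Omega_c$. Such pairs exist by saturation. For a generic pair, the valuations of the monomials in $a$, $b$ are distinct and are ordered lexicographically. This determines the valued field $\C(a,b)$, which has residue field $\C$ and value group $\Z\val(a)\oplus\Z\val(b)$. By quantifier elimination, all generic pairs satisfy the same formulas over $\C$. By compactness, each of these formulas holds throughout some $\Omega_c$.

Fix a generic pair and apply Theorem~\ref{HK1} to $\XX_{a,b}$, with $F=\C(a,b)$. Consider one of the pieces $\LL(U,\rho)\times\val^{-1}(\Delta)$. The point $\vrv(U)$ has the form $(p\val(a)+q\val(b))/n$ with $p,q\in\Z^d$. Choose $n$th roots $a'$, $b'$ of $a$, $b$ and define $Y\subseteq\Gm^d$ by
\begin{equation}\label{untwist}
U=\rv(a')^p\rv(b')^q\,Y .
\end{equation}
The pair $(a',b')$ is generic, so $Y$ is definable over a field whose residue field is $\C$. By quantifier elimination, $Y$ is constructible over $\C$. Hence (\ref{untwist}), with $U$ defined from $a'^n$ and $b'^n$, is a formula over $\C$ in $(a',b')$. It holds for every other choice of the roots, since these are generic pairs too. This means that $(n,p,q,Y)$ defines a monomial family whose member at $\rv(a,b)$ is $U$. All members are translates of $U$, so $\rho$ is finite-to-one on each of them.

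Next, replace the constants $\val(a)$, $\val(b)$ in the inequalities for $\Delta$ with variables $\alpha$, $\beta$. This gives a family $\Delta(\alpha,\beta)$ defined by homogeneous linear inequalities. For positive rational $\alpha$, $\beta$, the number $\chi_b(\Delta(\alpha,\beta))$ therefore depends only on $\alpha/\beta$. It is piecewise constant in $\alpha/\beta$, with finitely many pieces, and so is constant for $\alpha/\beta$ large.

We now have a bijection (\ref{family}) at one generic pair, defined by a formula with parameters in $\C\cup\{a,b\}$. That this formula defines a bijection between the two sides is a first-order property of $(a,b)$ over $\C$. So it holds on $\Omega_c$ for $c$ large.
\end{proof}

From here on we fix $c$ and the family (\ref{family}), and write $\Sigma=\Sigma_c$, $\Omega=\Omega_c$.

\subsection{Lifts and edges}

For a definable set $R\subseteq\Sigma^\sharp$ put
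\begin{gather*}
W_j(R)=\{(r,s,u,w)\mid(r,s)\in R,\ u\in U_j(r,s),\ w\in\Delta_j(\vrv(r,s))^\sharp\},\\
I(R)=\sum_j\EE(W_j(R)).
\end{gather*}
The function $I$ is additive in $R$.

\begin{defn}
A definable set $S\subseteq\Omega$ \emph{lifts} $R$ if, for some definable finite-to-one map $\sigma:R\to\RV^k$, there is a definable bijection $S\to\LL(R,\sigma)$ whose $R$-component is $\rv$.
\end{defn}

For instance, $\rv^{-1}(R)$ lifts $R$, with $\sigma$ the inclusion.

\begin{lem}\label{lift}
If $S$ lifts $R$ then $\Vol(\XX_S)=I(R)$.
\end{lem}

\begin{proof}
Restrict (\ref{family}) to $S\cong\LL(R,\sigma)$. The right-hand side of (\ref{family}) depends only on $\rv(a,b)$, so $\XX_S$ is in definable bijection with $\bigsqcup_j\LL(W_j(R),\sigma\times\rho_j\times\mathrm{id})$. Apply Theorem~\ref{HK2}.
\end{proof}

\begin{lem}\label{edge}
Let $B=\{(r,s)\in\RV^2\mid r^es^{e'}=\kappa\}$, where $(e,e')\in\Z^2\smallsetminus0$ and $\kappa\in\rv(\C\dpar t^\times)$. Let $J\subseteq\Sigma$ be a definable interval on the line $\vrv(B)$. If $\chi_b(J)=0$ then $I(B\cap J^\sharp)=0$.
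\end{lem}

\begin{proof}
Fix $j$, let $(n,p,q,Y)$ be the data of $U_j$, and put
\[
T=\{(r,s,u)\mid(r,s)\in B,\ u\in U_j(r,s)\},\qquad\delta=(ne',-ne,e'p-eq)\in\Z^{2+d}.
\]
The set $\vrv(T)$ is a line of direction $\delta$. Replacing the roots $\xi$, $\eta$ of $r$, $s$ with $\lambda^{e'}\xi$, $\lambda^{-e}\eta$ shows that $\lambda^\delta T=T$ for all $\lambda\in\RV$. As $\RV$ is divisible, this remains true when $\delta$ is divided by the greatest common divisor of its entries. So, after a monomial change of coordinates in $\mathrm{GL}_{2+d}(\Z)$, we may assume that $\delta=(1,0,\dots,0)$.

Then $T=\RV\times U'$, where $U'$ is definable and $\vrv(U')$ is a point. If $\gamma$ is the valuation of the new first coordinate, then $\vrv(r,s)=\varphi(\gamma)$ for an affine bijection $\varphi:\Gamma\to\vrv(B)$. Hence $W_j(B\cap J^\sharp)$ is in definable bijection with $U'\times\Delta^\sharp$, where
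\[
\Delta=\{(\gamma,\gamma')\mid\varphi(\gamma)\in J,\ \gamma'\in\Delta_j(\varphi(\gamma))\}.
\]
By (\ref{fubini}), $\chi_b(\Delta)=\chi_b(J)\chi_j=0$. So $\EE(W_j(B\cap J^\sharp))=0$ by Theorem~\ref{HK2}.
\end{proof}

\section{Thom-Sebastiani formula}

Write $m=m_2$ and assume from now on that $N>cm$. Then
\begin{equation}\label{cone}
A=\{(a,b)\in(\MM\smallsetminus0)^2\mid\val(b^N)\le\val(a^m)\}\subseteq\Omega .
\end{equation}

\begin{nota}
We shall use two curves in $\Sigma^\sharp$:
\begin{align*}
D&=\{(r,s)\mid\vrv(r)>0,\ s^N=-r^m\},\\
H&=\{(r,s)\mid\vrv(r)>0,\ r^m\ne\tau,\ s^N=\tau-r^m\}.
\end{align*}
A subscript imposes a condition on $\vrv(r^m)$. Thus $H_{<1}$, $H_{=1}$, $H_{>1}$ form a partition of $H$.
\end{nota}

\subsection{The convolution terms}\label{sec:conv}

In this subsection we recall the meaning of the terms of (\ref{TS}) in \cite{FY} and express the convolution terms through $I$.

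\begin{rem}\label{dictionary}
Fichou and Yin write their formula in the Grothendieck ring $\mathbf K^{\mathbf 1}\Var_\C$ of $\Gm$-varieties equipped with an invertible function of positive weight. Taking the fiber at $1$ is an isomorphism of this ring onto $\gmv$ \cite[Proposition~2.6]{GLM}, and we apply it throughout. It sends their class $\Mil^\sharp_\phi([Z])$ to the volume of $\{x\in Z(\MM)\mid\phi(x)=t\}$, which equals (\ref{milnor}). To see the last equality, apply Lemma~\ref{lift} to $\A^1\times Z$, with the coordinate of $\A^1$ and $\phi$ as the two functions. If $c'$ is the constant for these data, then $\{t^{c'+1}\}\times\{t\}$ and $\{t^{c'+1}\}\times\rv^{-1}(\tau)$ lift the same point.
\end{rem}

For $2\le i\le\ell$, let $\omega_i=(1/m_i,\,m/(Nm_i))\in\Sigma$. The class $\Mil^\sharp_{g_i^N\oplus f_i}$ of \cite[\S\S~5.3--5.5]{FY} is obtained from the map $(g^N,f)$, on the set where $\val(f,g)=\omega_i$, as follows. One decomposes the fibers uniformly as in Theorem~\ref{HK1}, with pieces that depend only on the leading term of the base point. One then replaces each factor $\val^{-1}(\Delta)$ with $\chi_b(\Delta)[\Gm]^l$, forms the total space of the sets $U$ over these leading terms, and takes its twistback.

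Lemma~\ref{normal} provides such a decomposition. Indeed, the fiber of $(g^N,f)$ over $(b_0,a)$ is the disjoint union of the sets $\XX_{a,b}$ with $b^N=b_0$, and these are indexed by the $N$th roots $s=\rv(b)$ of $\rv(b_0)$. The total spaces are thus the sets
\[
T_j=\{(r,s,u)\mid\vrv(r,s)=\omega_i,\ u\in U_j(r,s)\},
\]
and we have
\begin{equation}\label{class}
\Mil^\sharp_{g_i^N\oplus f_i}=\sum_j\chi_j[\Gm]^{l_j}[\tbk(T_j)].
\end{equation}
Here $\Gm$ acts on $\tbk(T_j)$ with weights $n\vrv(T_j)$, for $n$ sufficiently divisible. If $\bar r$, $\bar s$ are the first two coordinates, then $\tbk(T_j)$ is equipped with the invertible homogeneous functions
\[
\pi_1=\bar s^N,\quad\pi_2=\bar r^{m_2},\quad\dots,\quad\pi_i=\bar r^{m_i}.
\]
The first two have the same weight, and the last has weight $n$.

\begin{defn}[{\cite[Definition~5.12]{FY}}]
On $\Gm$-varieties $V$ with functions of this kind, the convolution operator, followed by the fiber at $1$, is the additive map given by
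\begin{align*}
\Psi(V;\pi_1,\pi_2)&=[\{\pi_1+\pi_2=0\}]-[\{\pi_1+\pi_2=1\}],\\
\Psi(V;\pi_1,\dots,\pi_i)&=\Psi(\Gm\times\{\pi_1+\pi_2=0\};\mathrm{pr},\pi_3,\dots,\pi_i)\qquad(i>2).
\end{align*}
The projection $\mathrm{pr}$ onto the new factor $\Gm$ is given the weight of $\pi_3$, and the classes in the first line carry the action of $\mu_n\subseteq\Gm$.
\end{defn}

\begin{lem}\label{conv}
We have
\[
\Psi(\Mil^\sharp_{g_i^N\oplus f_i})=
\begin{cases}
I(D_{=1})-I(H_{=1})&\text{if }i=2,\\
I(D\cap\{r^{m_i}=\tau\})&\text{if }i>2.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $R\subseteq\{\omega_i\}^\sharp$ be definable. Then $W_j(R)$ is the product of $\Delta_j(\omega_i)^\sharp$ with the part of $T_j$ over $R$. So, by Theorem~\ref{HK2}, the part of (\ref{class}) over $\tbk(R)$ has class $I(R)$ in $\gmv$. For $i=2$ this proves the claim, because $\tbk(D_{=1})$ and $\tbk(H_{=1})$ are the curves $\bar s^N+\bar r^m=0$ and $\bar s^N+\bar r^m=1$ in $\Gm^2$.

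Suppose $i>2$ and put $V_0=\{\pi_1+\pi_2=0\}\subseteq V$. The subset $\{\mathrm{pr}+\pi_k=0\}$ of $\Gm\times V_0$ projects isomorphically and equivariantly onto $V_0$. So every step of the recursion returns $\Gm\times V_0$, and
\[
\Psi(V;\pi_1,\dots,\pi_i)=\Psi(\Gm\times V_0;\mathrm{pr},\pi_i)=[V_0]-[V_0\cap\{\pi_i\ne1\}]=[V_0\cap\{\pi_i=1\}].
\]
Thus $\Psi$ takes the part of (\ref{class}) over $\{\bar s^N=-\bar r^m,\ \bar r^{m_i}=1\}$, which is $\tbk(D\cap\{r^{m_i}=\tau\})$.
\end{proof}

\subsection{Cutting the Milnor fiber of $h(f,g)$}

Write $h_i(x,y)=y^N+P_i(x)$. The only property of $P_i$ that matters is that $\rv(P_i(a))=\rv(a)^m$ for $a\in\MM\smallsetminus0$, together with $P_i(0)=0$.

\begin{prop}\label{first}
$\Mil_{h(f,g)}=\Mil_{g^N}([Z_f])+\Mil_{f^m}+I(H_{=1})-I(D_{=1})$.
\end{prop}

\begin{proof}
Let $(a,b)\in\MM^2\smallsetminus A$. If $a=0$ then $h(a,b)=b^N$, and otherwise $\rv(h(a,b))=\rv(a^m)$. Therefore
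\begin{equation}\label{difference}
\Mil_{h(f,g)}-\Mil_{g^N}([Z_f])-\Mil_{f^m}=\Vol(\XX_S)-\Vol(\XX_{S'}),
\end{equation}
where
\[
S=\{(a,b)\in A\mid\rv(h(a,b))=\tau\},\qquad S'=\{(a,b)\in A\mid\rv(a^m)=\tau\}.
\]
Both sets lie in $\Omega$ by (\ref{cone}). The set $S'$ is the preimage under $\rv$ of $\{r^m=\tau,\ 0<\vrv(s)\le1/N\}$. So $\Vol(\XX_{S'})=0$ by Lemmas~\ref{lift} and~\ref{edge}.

We claim that $S$ lifts $H$, with $\sigma(r,s)=(r,\tau)$, through the map
\[
(a,b)\longmapsto(a,\,h(a,b),\,\rv(a,b)).
\]
Let $(a,b)\in S$, so that $b^N=h(a,b)-P_\ell(a)$ is a difference of elements with leading terms $\tau$ and $\rv(a)^m$. These leading terms are distinct, for otherwise $\val(b^N)>\val(a^m)$. Hence $\rv(a,b)\in H$. Conversely, let $(a,v,r,s)\in\LL(H,\sigma)$. Then $\rv(v-P_\ell(a))=\tau-r^m=s^N$, so there is exactly one $b$ with $h(a,b)=v$ and $\rv(b)=s$. It satisfies $\val(b^N)=\min(1,\val(a^m))$, and hence $(a,b)\in S$. This proves the claim, and Lemma~\ref{lift} gives
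\[
\Vol(\XX_S)=I(H_{>1})+I(H_{=1})+I(H_{<1}).
\]

Now $H_{>1}=\{s^N=\tau,\ \vrv(r)>1/m\}$ lies over an open half-line, so $I(H_{>1})=0$ by Lemma~\ref{edge}. The set $D_{\le1}$ lies over a bounded half-open interval, so $I(D_{\le1})=0$ by the same lemma. Since $H_{<1}=D_{<1}$, it follows that $I(H_{<1})=-I(D_{=1})$. Substituting in (\ref{difference}) finishes the proof.
\end{proof}

\begin{prop}\label{higher}
For $2<i\le\ell$, we have $\Mil_{f^{m_i}}([Z_{h_{i-1}(f,g)}])=I(D\cap\{r^{m_i}=\tau\})$.
\end{prop}

\begin{proof}
The left-hand side is $\Vol(\XX_S)$ for
\[
S=\{(a,b)\mid\rv(a)^{m_i}=\tau,\ b^N=-P_{i-1}(a)\}\subseteq A.
\]
For each such $a$, the map $\rv$ is a bijection from the solutions $b$ onto the solutions of $s^N=-\rv(a)^m$. So $(a,b)\mapsto(a,\rv(a,b))$ shows that $S$ lifts $D\cap\{r^{m_i}=\tau\}$, with $\sigma(r,s)=r$. Apply Lemma~\ref{lift}.
\end{proof}

\subsection{The local formula}

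\begin{thm}\label{main}
Let $X$ be a complex variety and $f$, $g$ regular functions on $X$ that vanish at a closed point $z$. There is a positive integer $c$ such that, for all positive integers $m_2<\dots<m_\ell$ and all $N>cm_2$, the following equalities hold in $\gmv$:
\begin{align}
\Mil_{h(f,g)}&=\Mil_{g^N}([Z_f])+\Mil_{f^{m_2}}-\Psi(\Mil^\sharp_{g_2^N\oplus f_2}),\label{short}\\
\Mil_{f^{m_i}}([Z_{h_{i-1}(f,g)}])&=\Psi(\Mil^\sharp_{g_i^N\oplus f_i})\qquad(2<i\le\ell).\label{cancel}
\end{align}
In particular, the Thom-Sebastiani formula \textup{(\ref{TS})} holds.
\end{thm}

\begin{proof}
Take $c$ from Lemma~\ref{normal}. By Lemma~\ref{conv}, Proposition~\ref{first} is (\ref{short}) and Proposition~\ref{higher} is (\ref{cancel}). By (\ref{cancel}), the right-hand sides of (\ref{TS}) and (\ref{short}) are equal.
\end{proof}

By Remark~\ref{dictionary}, this contains \cite[Theorem~5.37]{FY}; as there, the class of the affine line is not inverted. The right-hand side of (\ref{short}) does not involve $m_3,\dots,m_\ell$, so we also obtain $\Mil_{h(f,g)}=\Mil_{g^N+f^{m_2}}$.

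\begin{exam}
Let $f=x^2-y^3$ and $g=y$ on $\A^2$, with $z$ the origin. Then $\XX_{a,b}$ is the set of square roots of $a+b^3$. Over $\Omega_3$, the map $\rv$ identifies it with $U(r,s)=\{u\mid u^2=s^3\}$. So Lemma~\ref{normal} holds with $c=3$ and a single piece. Take $m_2=1$ and $N>3$, and let $C$ be the curve $\bar u^2=\bar s^3$ in $\Gm^2$. Eliminating $\bar r$ gives
\[
\Psi(\Mil^\sharp_{g_2^N\oplus f_2})=[C]-[C\cap\{\bar s^N\ne1\}]=[C\cap\{\bar s^N=1\}]=\Mil_{g^N}([Z_f]).
\]
So (\ref{short}) reads $\Mil_{x^2-y^3+y^N}=\Mil_{x^2-y^3}$, in agreement with the analytic equivalence of the two germs.
\end{exam}

\subsubsection{Over the real numbers}
Suppose that $X$, $z$, $f$, $g$ are defined over $\R$. Theorem~\ref{HK2} holds over $\R\dpar t$ as well, the twistbacks being now defined over $\R$ and acted on by the group scheme $\hat\mu$. The proofs above never use that $\C$ is algebraically closed. In Lemma~\ref{normal}, the field $\R(a',b')$ has residue field $\R$, so $Y$ is constructible over $\R$, and all the later bijections are definable over $\R\dpar t$. Hence Theorem~\ref{main} holds in the Grothendieck ring of varieties over $\R$ with $\hat\mu$-action. This is the version of the formula from which the real statements of \cite[\S~5.5.1]{FY} are specialized.

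\begin{thebibliography}{9}

\bibitem{DL}
J.~Denef and F.~Loeser, \emph{Motivic exponential integrals and a motivic Thom-Sebastiani theorem}, Duke Math. J. \textbf{99} (1999), 285--309.

\bibitem{FY}
G.~Fichou and Y.~Yin, \emph{Motivic integration and Milnor fiber}, J. Eur. Math. Soc. \textbf{24} (2022); arXiv:1810.03561. Numbers refer to the arXiv text.

\bibitem{GLM}
G.~Guibert, F.~Loeser, and M.~Merle, \emph{Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink}, Duke Math. J. \textbf{132} (2006), 409--457; arXiv:math/0312203.

\bibitem{HK}
E.~Hrushovski and D.~Kazhdan, \emph{Integration in valued fields}, Algebraic geometry and number theory, Progr. Math., vol.~253, Birkh\"auser, 2006, pp.~261--405; arXiv:math/0510133.

\bibitem{HL}
E.~Hrushovski and F.~Loeser, \emph{Monodromy and the Lefschetz fixed point formula}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 313--349; arXiv:1111.1954.

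\bibitem{Le}
Q.~T.~L\^e, \emph{The motivic Thom-Sebastiani theorem for regular and formal functions}, J. Reine Angew. Math. \textbf{735} (2018), 175--198; arXiv:1405.7065.

\bibitem{Loo}
E.~Looijenga, \emph{Motivic measures}, S\'eminaire Bourbaki 1999/2000, Ast\'erisque \textbf{276} (2002), 267--297.

\bibitem{NP}
J.~Nicaise and S.~Payne, \emph{A tropical motivic Fubini theorem with applications to Donaldson-Thomas theory}, Duke Math. J. \textbf{168} (2019), 1843--1886; arXiv:1703.10228.

\end{thebibliography}

\end{document}
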